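# Countable powers of zero-dimensional first-countable spaces are h-homogeneous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $X$ is zero-dimensional and first-countable, then every non-empty clopen subset of $X^\omega$ is homeomorphic to $X^\omega$. This solves a problem posed by Terada in 1993, which was open even for subspaces of the Cantor set. We also answer two questions of Motorov. For an arbitrary ultrametric space $X$, we show that $X^\omega$ is uniformly homeomorphic to an ultrahomogeneous ultrametric space. The main tool is a uniqueness theorem for "haloed" products, analogous to Ishiki's characterization of Urysohn universal ultrametric spaces.

## 1. Introduction

All spaces are Tychonoff, and $X$ always denotes a non-empty space. *Zero-dimensional* means having a base of clopen sets. We write $\cong$ for "is homeomorphic to", $\oplus$ for disjoint sum, and $2$ for the discrete space $\{0,1\}$. A *π-base* is a family of non-empty open sets such that every non-empty open set contains one of them.

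A space is *h-homogeneous*, or *strongly homogeneous*, if it is homeomorphic to each of its non-empty clopen subsets. For zero-dimensional first-countable spaces this property is strictly stronger than homogeneity.

### The problems

Lawrence [6] proved that $X^\omega$ is homogeneous for every zero-dimensional separable metrizable $X$. Dow and Pearl [2] extended this to all zero-dimensional first-countable $X$. Terada [12] asked whether more is true.

> **Terada's problem.** Is $X^\omega$ h-homogeneous for every zero-dimensional first-countable $X$?

Motorov asked two related questions (see [10] and the account in [7, §§2–3]).

1. If such an $X$ has at least two points, is $X^\omega$ *divisible by 2*, that is, homeomorphic to $2\times Y$ for some $Y$?
2. If $\mathcal B$ is a π-base of $X$ consisting of clopen sets and $\kappa$ is infinite, then $(X\times 2\times\prod\mathcal B)^\kappa$ is known to be h-homogeneous. Can the factor $2$ be dropped?

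### Previous results

The power $X^\omega$ was known to be h-homogeneous in the following cases.

- The isolated points are dense in $X$ (Motorov and Terada under additional hypotheses, and Medini [7] in general).
- $X$ is metrizable with $\dim X=0$, and is either meager or has a dense completely metrizable subspace (van Engelen [3]).
- $X$ is first-countable, and $X^\omega$ is ultraparacompact but not Lindelöf (Medini [7]).
- $X$ is zero-dimensional, metrizable and non-separable (Medini [8]).

Using the Dow–Pearl theorem, Medini [7, Proposition 24] showed that Terada's problem is equivalent to Motorov's first question. The problem is recorded as open, even for separable metrizable spaces, in [8, 9, 11]. It is listed as still open in the June 2026 paper [5].

### New results

Call a point *good* if it has a countable neighbourhood base of clopen sets. In a zero-dimensional first-countable space every point is good.

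**Theorem A.** *If the good points are dense in $X$, then $X^\kappa$ is h-homogeneous for every infinite cardinal $\kappa$. In particular, Terada's problem has a positive answer.*

*Conversely, if $X$ is zero-dimensional and has a good point, and $X^\omega$ is h-homogeneous, then the good points are dense in $X$.*

**Theorem B.** *Both of Motorov's questions have positive answers. More precisely:*

1. *If $X$ has at least two good points, then $X^\omega\cong 2\times X^\omega$.*
2. *If $X$ is any space with a π-base $\mathcal B$ of clopen sets, then $(X\times\prod\mathcal B)^\kappa$ is h-homogeneous for every infinite $\kappa$.*

Our construction comes with uniform estimates. For ultrametric spaces, these let us replace the homeomorphisms of Lawrence and Dow–Pearl by isometries. Put $R=\{0\}\cup\{2^{-k}:k\in\omega\}$.

**Theorem C.** *Let $X$ be an ultrametric space, not necessarily separable or complete. The product uniformity of $X^\omega$ is induced by an $R$-valued ultrametric $\delta$ with the following properties.*

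1. *There are surjective isometries $\tau_{p,q}$ of $(X^\omega,\delta)$, for $p,q\in X^\omega$, such that*
$$\tau_{p,q}(p)=q,\qquad \tau_{p,p}=\mathrm{id},\qquad \tau_{q,r}\circ\tau_{p,q}=\tau_{p,r},$$
*and $(p,q,z)\mapsto\tau_{p,q}(z)$ is continuous.*
2. *$(X^\omega,\delta)$ is ultrahomogeneous: every isometry between finite subsets extends to a surjective self-isometry.*
3. *If $X$ is not totally bounded, then $(X^\omega,\delta)$ is injective for finite $R$-valued ultrametric spaces. If $X$ is also separable, the completion of $(X^\omega,\delta)$ is the $R$-Urysohn universal ultrametric space.*

In (3), *injective* means that every isometric embedding of a subspace of a finite $R$-valued ultrametric space $F$ extends to an isometric embedding of $F$. The *$R$-Urysohn universal ultrametric space* is the unique separable complete $R$-valued ultrametric space with this property.

By (1), $X^\omega$ is strongly rectifiable in the sense of Reznichenko. He asked whether this holds for zero-dimensional separable metrizable $X$ in the last section of [11].

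### The method

Ishiki [4] calls an ultrametric space *$(R,\omega)$-haloed* if, for each $r\in R\setminus\{0\}$, every closed ball of radius $r$ contains an infinite set whose points are at mutual distance $r$. His key observation is that an infinite halo always contains a direction avoiding any given finite configuration. This yields a one-step extension property, and hence uniqueness by back-and-forth. Absorption results, such as the isometry between the Urysohn ultrametric space and its square, follow because both spaces are haloed.

Our argument for topological products resembles this scheme, and we borrow its terminology. Distances correspond to homeomorphism types of clopen sets, and a halo is an infinite set of coordinates in which a given type occurs. The back-and-forth runs along a tree of clopen boxes. Theorem A follows because $X^\omega$ and $V\times X^\omega$, for suitable clopen $V\subseteq X$, are haloed products of the same kind.

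Our homeomorphisms rearrange coordinates in a way that depends on the point, a feature already present in [2, 6]; see also [9]. We use no results from those papers.

Theorem A for $\kappa=\omega$ and Theorem B(1) are proved from scratch. For the remaining statements we quote three facts.

- **(F1)** [7, Theorem 13] A product of h-homogeneous spaces, each having a π-base of clopen sets, is h-homogeneous.
- **(F2)** [7, Theorem 15] If $\mathcal B$ is a π-base of $X$ consisting of clopen sets, then $(X\times2\times\prod\mathcal B)^\kappa$ is h-homogeneous for every infinite $\kappa$.
- **(F3)** [4, Theorem 1.1] A non-empty $R$-valued ultrametric space is injective for finite $R$-valued ultrametric spaces if and only if it is $(R,\omega)$-haloed.

## 2. Uniqueness of haloed products

A *pointed space* is a pair $(X,a)$ in which $a$ is a good point of $X$. A *piece* of $(X,a)$ is a non-empty clopen subset of $X$ that does not contain $a$.

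Let $\mathcal R$ be a family of spaces. A sequence $(X_i,a_i)_{i\in\omega}$ of pointed spaces is

- *$\mathcal R$-valued* if every piece of every $(X_i,a_i)$ is homeomorphic to a member of $\mathcal R$;
- *$\mathcal R$-haloed* if each member of $\mathcal R$ is homeomorphic to a piece of $(X_i,a_i)$ for infinitely many $i$.

**Theorem 2.1.** *Any two $\mathcal R$-valued, $\mathcal R$-haloed sequences of pointed spaces have homeomorphic products.*

*Proof.* Index the two sequences by $I_0=\{0\}\times\omega$ and $I_1=\{1\}\times\omega$, which we call the two *sides*. Put $I=I_0\cup I_1$, denote the pointed spaces by $(X_u,a_u)$ for $u\in I$, and let
$$P_\varepsilon=\prod_{u\in I_\varepsilon}X_u\qquad(\varepsilon=0,1).$$
For each $u$, fix a clopen neighbourhood base $(U_{u,k})_{k\in\omega}$ at $a_u$.

**Step 1: states.** A *state* $s$ consists of the following data.

- Non-empty clopen sets $C_u=C_u(s)\subseteq X_u$ for $u\in I$, with $C_u=X_u$ for all but finitely many $u$.
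- A finite family of pairwise disjoint pairs $\{u,v\}$, each having one element on each side. Coordinates in these pairs are called *matched*.
- For each such pair, mutually inverse homeomorphisms $f_{uv}:C_u\to C_v$ and $f_{vu}:C_v\to C_u$.

We require that
$$a_u\in C_u\quad\text{for every unmatched }u. \tag{1}$$
A state determines two clopen boxes
$$P_\varepsilon(s)=\prod_{u\in I_\varepsilon}C_u(s)\subseteq P_\varepsilon\qquad(\varepsilon=0,1).$$

**Step 2: the extension step.** A *task* is a pair $(u,k)\in I\times\omega$. We define the successors of a state $s$ for this task.

If $u$ is matched, or if $C_u\subseteq U_{u,k}$, the only successor is $s$ itself.

Otherwise $E=C_u\setminus U_{u,k}$ is a piece of $(X_u,a_u)$, so it is homeomorphic to a member of $\mathcal R$. Therefore infinitely many coordinates $v$ on the side opposite to $u$ have a piece homeomorphic to $E$. Choose such a $v$ that is unmatched and satisfies $C_v=X_v$. These two conditions exclude only finitely many coordinates. Choose a piece $E'$ of $(X_v,a_v)$ and a homeomorphism $f:E\to E'$. Then $s$ has two successors.

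- In $s'$, replace $C_u$ by $E$ and $C_v$ by $E'$, and match $u$ with $v$ using $f_{uv}=f$.
- In $s''$, replace $C_u$ by $C_u\setminus E$ and $C_v$ by $X_v\setminus E'$, and add no pair.

All other data are unchanged. Both successors are states. In particular, (1) holds in $s''$ because $a_u\notin E$ and $a_v\notin E'$.

Exactly one coordinate on each side has been split in two. Hence
$$P_\varepsilon(s)=P_\varepsilon(s')\sqcup P_\varepsilon(s'')\qquad\text{for both }\varepsilon=0,1. \tag{2}$$
In every case, the following hold as well.

- **(a)** In each successor, either $u$ is matched or $C_u\subseteq U_{u,k}$.
- **(b)** A pair matched in $s$ remains matched in each successor, with the same sets and the same homeomorphisms.

**Step 3: the tree.** Enumerate all tasks as $(u_t,k_t)_{t\in\omega}$. Build a tree of states as follows. Its root, at level $0$, has $C_u=X_u$ for all $u$ and no matched pairs. The children of a node at level $t$ are its successors for the task $(u_t,k_t)$, with the choices in Step 2 made once for each node.

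By (2), for each $\varepsilon$ the boxes $P_\varepsilon(s)$ at any given level partition $P_\varepsilon$, and each box is the union of the boxes of its children. For an infinite branch $\beta=(s_t)_{t\in\omega}$, put
$$C_u(\beta)=\bigcap_t C_u(s_t),\qquad P_\varepsilon(\beta)=\bigcap_tP_\varepsilon(s_t)=\prod_{u\in I_\varepsilon}C_u(\beta).$$
Every point of $P_\varepsilon$ lies in $P_\varepsilon(\beta)$ for exactly one branch $\beta$.

Fix $\beta$ and $u\in I$. There are two possibilities.

- At some node of $\beta$, the coordinate $u$ is matched with some $v$. By (b), $v$ is unique and $f_{uv}$ is a homeomorphism $C_u(\beta)\to C_v(\beta)$.
- The coordinate $u$ is never matched along $\beta$. Then $a_u\in C_u(\beta)$ by (1), and $C_u(\beta)\subseteq U_{u,k}$ for all $k$ by (a). Hence $C_u(\beta)=\{a_u\}$.

So the matched factors of $P_0(\beta)$ and $P_1(\beta)$ correspond bijectively, and all other factors are singletons. The formula
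$$h(x)_v=\begin{cases}f_{uv}(x_u)&\text{if $v$ is matched with $u$ along }\beta,\\ a_v&\text{if $v$ is never matched along }\beta\end{cases}\qquad(v\in I_1)$$
therefore defines a bijection $P_0(\beta)\to P_1(\beta)$. Taking the union over all branches gives a bijection $h:P_0\to P_1$. It satisfies
$$h[P_0(s)]=P_1(s)\quad\text{for every node }s. \tag{3}$$

**Step 4: continuity.** Fix $x\in P_0(\beta)$ and $v\in I_1$. We show that $y\mapsto h(y)_v$ is continuous at $x$.

Suppose that $v$ is matched with $u$ at a node $s$ of $\beta$. Then $P_0(s)$ is a neighbourhood of $x$, and the branch of every $y\in P_0(s)$ passes through $s$. By (b), $h(y)_v=f_{uv}(y_u)$ throughout this neighbourhood, and this function is continuous.

Suppose instead that $v$ is never matched along $\beta$, so that $h(x)_v=a_v$. Given $k$, property (a) provides a node $s$ of $\beta$ with $C_v(s)\subseteq U_{v,k}$. By (3), $h(y)_v\in U_{v,k}$ for all $y$ in the neighbourhood $P_0(s)$ of $x$.

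Thus $h$ is continuous. Its inverse is given by the same formula with the sides exchanged, so it is continuous too. ∎

**Corollary 2.2 (absorption).** *If $V$ is a clopen subset of $X$ containing a good point $a$ of $X$, then $V\times X^\omega\cong X^\omega$.*

*Proof.* Let $\mathcal R$ be the family of pieces of $(X,a)$. Every piece of $(V,a)$ belongs to $\mathcal R$. Hence the sequences
$$(V,a),(X,a),(X,a),\dots\qquad\text{and}\qquad(X,a),(X,a),(X,a),\dots$$
are both $\mathcal R$-valued and $\mathcal R$-haloed. ∎

## 3. The problems of Terada and Motorov

We need a standard shifting argument. Its use in this setting goes back to Matveev; see [7, Proposition 17 and Appendix A].

**Lemma 3.1.** *Let $(W_n)_{n\in\omega}$ be a decreasing clopen neighbourhood base at a point $z$ of a space $Z$. Suppose that each $W_n\setminus W_{n+1}$ contains a clopen copy $D_n$ of a space $D$. Then $Z\oplus D\cong Z$.*

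*Proof.* Define a bijection $g:Z\to Z\setminus D_0$ by mapping each $D_n$ homeomorphically onto $D_{n+1}$ and fixing all other points. Since $\bigcap_nW_n=\{z\}$, the clopen family $(D_n)$ is locally finite at every point other than $z$. So $g$ and $g^{-1}$ are continuous at all such points. They are continuous at $z$ because $g[W_n]\subseteq W_n$ and $g^{-1}[W_{n+1}]\subseteq W_n$. Therefore $Z=(Z\setminus D_0)\oplus D_0\cong Z\oplus D$. ∎

### Proof of Theorem A

Assume that the good points are dense in $X$, and put $Z=X^\omega$. We may assume $|X|\ge2$, so that $Z$ has no isolated points.

Every non-empty open subset of $Z$ contains a box $V_0\times\dots\times V_{n-1}\times X^\omega$ in which each $V_i$ is a clopen neighbourhood of a good point. By $n$ applications of Corollary 2.2, this box is homeomorphic to $Z$. Thus
$$\text{every non-empty open subset of $Z$ contains a clopen copy of $Z$.} \tag{4}$$

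If $a\in X$ is good, then $z=(a,a,\dots)$ is a good point of $Z$. As $z$ is not isolated, it has a strictly decreasing clopen neighbourhood base $(W_n)$.

Let $C\subseteq Z$ be non-empty and clopen. By (4), $C=Z'\oplus D$, where $Z'\cong Z$ and $D$ is clopen in $Z$. Again by (4), each $W_n\setminus W_{n+1}$ contains a clopen copy of $Z$, and hence a clopen copy of $D$. Lemma 3.1 gives
$$C\cong Z\oplus D\cong Z.$$
So $X^\omega$ is h-homogeneous. It has a π-base of clopen sets by (4). Hence $X^\kappa\cong(X^\omega)^\kappa$ is h-homogeneous for every infinite $\kappa$, by (F1).

For the converse, let $X$ be zero-dimensional with a good point, and let $X^\omega$ be h-homogeneous. Then $X^\omega$ has a point of countable character. So does $V\times X^\omega\cong X^\omega$, for every non-empty clopen $V\subseteq X$. The first coordinate of such a point is a good point of $X$ lying in $V$. ∎

**Remark.** This also gives a short proof of the theorems of Lawrence and Dow–Pearl. Let $X$ be zero-dimensional and first-countable with $|X|\ge2$, and let $x,y\in X^\omega$. Take strictly decreasing clopen bases $(W_n)$ at $x$ and $(W'_n)$ at $y$, with $W_0=W_0'=X^\omega$. Send $x$ to $y$, and use Theorem A to map each $W_n\setminus W_{n+1}$ homeomorphically onto $W'_n\setminus W'_{n+1}$. The resulting map is a homeomorphism.

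**Lemma 3.2.** *If $Z\cong Z^\omega$ and $Z$ contains two disjoint clopen copies of itself, then $Z\cong 2\times Z$.*

*Proof.* Write $Z\cong Z\oplus Z\oplus D$, where $D$ may be empty. Since $Z\cong Z^2$,
$$Z\cong Z\times(Z\oplus Z\oplus D)\cong Z\oplus Z\oplus(Z\times D)\cong Z\times(2\oplus D).$$
Taking countable powers gives $Z\cong Z\times W$, where $W=(2\oplus D)^\omega$.

Let $W_n\subseteq W$ be the set of sequences beginning with $n$ zeros. These sets form a decreasing clopen base at $(0,0,\dots)$. The sequences beginning with $n$ zeros followed by a $1$ form a clopen copy of $W$ inside $W_n\setminus W_{n+1}$. By Lemma 3.1, $W\cong W\oplus W\cong 2\times W$. Hence $Z\cong Z\times W\cong 2\times Z\times W\cong2\times Z$. ∎

### Proof of Theorem B

(1) Take disjoint clopen neighbourhoods $V_0,V_1$ of two good points. By Corollary 2.2, the sets $V_0\times X^\omega$ and $V_1\times X^\omega$ are disjoint clopen copies of $X^\omega$ in $X^\omega$. Apply Lemma 3.2.

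(2) Put $Y=(X\times\prod\mathcal B)^\kappa$. We may assume $|X|\ge2$, so there are disjoint $B_0,B_1\in\mathcal B$. Each of $X,B_0,B_1$ occurs infinitely often as a factor of $Y$. Therefore
$$X\times Y\cong B_0\times Y\cong B_1\times Y\cong Y,$$
and $Y$ contains two disjoint clopen copies of itself. Also $Y\cong Y^\omega\cong Y^\kappa$. Lemma 3.2 gives $Y\cong2\times Y$, and so
$$Y\cong(2\times Y)^\kappa\cong\Big(X\times2\times\prod\mathcal B\Big)^\kappa .$$
The last space is h-homogeneous by (F2). ∎

One good point is not enough in Theorem B(1). For $X=\{*\}\oplus2^{\omega_1}$, the space $X^\omega$ has exactly one point of countable character, so it is not divisible by $2$.

## 4. Ultrahomogeneous ultrametrics on countable powers

Let $(X,d)$ be an ultrametric space, and put $Z=X^\omega$. Write $\bar B(a,r)$ for the closed ball in $X$ with centre $a$ and radius $r$. For $x,y\in Z$ and $m\in\omega$, define
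$$x\equiv_m y\iff d(x_i,y_i)\le2^{-m}\ \text{ for all }i<m.$$
These are equivalence relations. They become finer as $m$ grows, and they form a base of the product uniformity. Let $\mathcal P_m$ be the set of $\equiv_m$-classes. Its members are the boxes $V_0\times\dots\times V_{m-1}\times X^\omega$ in which each $V_i$ is a closed ball of radius $2^{-m}$.

Call a family of bijections between subsets of $Z$ *equi-uniform* if for every $m$ there is an $N$ such that every member of the family, and its inverse, sends $\equiv_N$-equivalent points to $\equiv_m$-equivalent points. This property is preserved under inverses, restrictions, and compositions of a fixed finite number of such families.

**Lemma 4.1.** *For each $n\ge1$ there is an equi-uniform family of bijections $\psi_B:Z\to B$, indexed by $B\in\mathcal P_n$.*

*Proof.* For each closed ball $V$ of radius $2^{-n}$, pick $a\in V$. Construct $h_V:V\times X^\omega\to Z$ as in Theorem 2.1, with the following choices.

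- $X_{(0,0)}=V$, and $X_u=X$ for all other $u$.
- $a_u=a$ and $U_{u,k}=X_u\cap\bar B(a,2^{-k})$.
- The enumeration of tasks is the same for all $V$.
- In Step 2, $E'=E$ and $f$ is the identity. The coordinate $v=(\varepsilon,j)$ on the opposite side has the least $j\ge1$ for which $v$ is unmatched and $C_v=X$.

Each step affects at most one coordinate on each side. So the number $j$ chosen for task number $t$ is at most $t+1$.

We claim that the family $(h_V)$ is equi-uniform. Given $m$, choose $L$ so that all the tasks $((\varepsilon,i),m)$ with $i<m$ are among the first $L$ tasks. Choose $N>\max(n,m,L)$ larger than all $i$ and $k$ that occur in the first $L$ tasks $((\varepsilon,i),k)$. The number $N$ does not depend on $V$.

In any state at level $L$, each coordinate $(\varepsilon,i)$ with $i\ge N$ is unmatched and has $C_{(\varepsilon,i)}=X$. Moreover, each $C_u$ is a Boolean combination of closed balls of radius at least $2^{-N}$. Since $d$ is an ultrametric, $C_u$ is a union of closed balls of radius $2^{-N}$. Consequently, if $x\equiv_Ny$ in $V\times X^\omega$, then $x$ and $y$ lie in the same box $P_0(s)$ at level $L$.

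Let $j<m$. If $(1,j)$ is matched in $s$ with $(0,i)$, then $i<N$, and the $j$-th coordinates of $h_V(x)$ and $h_V(y)$ are $x_i$ and $y_i$. If $(1,j)$ is unmatched in $s$, then both of these coordinates lie in $C_{(1,j)}(s)\subseteq\bar B(a,2^{-m})$, by (3) and (a). In either case their distance is at most $2^{-m}$. Hence $h_V(x)\equiv_mh_V(y)$. The same argument with the sides exchanged applies to $h_V^{-1}$, which proves the claim.

Now let $B=V_0\times\dots\times V_{n-1}\times X^\omega\in\mathcal P_n$. For $i=n-1,\dots,0$ in turn, apply
$$\mathrm{id}\times h_{V_i}:\ V_0\times\dots\times V_{i-1}\times(V_i\times X^\omega)\longrightarrow V_0\times\dots\times V_{i-1}\times X^\omega .$$
For fixed $i$ these maps form an equi-uniform family, with $N+i$ in place of $N$. Let $\psi_B$ be the inverse of their composite. ∎

**Lemma 4.2.** *There are non-empty discrete spaces $A_k$, $k\in\omega$, and a uniform homeomorphism of $Z$ onto a set $T\subseteq\prod_kA_k$ that is closed under changing finitely many coordinates. If $X$ is not totally bounded, all $A_k$ can be taken infinite.*

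Here $\prod_k A_k$ carries the product of the discrete uniformities.

*Proof.* We choose integers $1\le n_0<n_1<\cdots$ recursively. Once $n_k$ is chosen, put $A_k=\mathcal P_{n_k}$, and let $(\psi^k_B)_{B\in A_k}$ be given by Lemma 4.1.

Take any $n_0\ge1$. If $X$ is not totally bounded, take it so large that $X$ has infinitely many closed balls of radius $2^{-n_0}$. All $A_k$ will then be infinite.

Suppose that $n_0,\dots,n_{k-1}$ have been chosen. For a word $w=(B_0,\dots,B_{k-1})\in\prod_{i<k}A_i$, put
$$\psi_w=\psi^0_{B_0}\circ\dots\circ\psi^{k-1}_{B_{k-1}},\qquad Z_w=\psi_w[Z].$$
For the empty word, $\psi_w$ is the identity. The maps $\psi_w:Z\to Z_w$ with $w$ of length $k$ form an equi-uniform family. So we can choose $n_k>n_{k-1}$ such that
$$x\equiv_{n_k}y\ \Longrightarrow\ \psi_w(x)\equiv_{k+1}\psi_w(y)\qquad\text{for all $w$ of length }k. \tag{5}$$
Note that (5) also holds for $k=0$.

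For $w$ of length $k$, the sets $Z_{wB}=\psi_w[B]$, $B\in A_k$, partition $Z_w$. Hence each $x\in Z$ has a unique address $c(x)\in\prod_kA_k$ such that $x\in Z_{c(x)|k}$ for all $k$. Put $T=c[Z]$.

By (5), $c(x)|k=c(y)|k$ implies $x\equiv_ky$. Thus $c$ is injective and $c^{-1}$ is uniformly continuous.

To see that $c$ is uniformly continuous, we find numbers $N_k$ such that $x\equiv_{N_k}y$ implies $c(x)|k=c(y)|k$. Put $N_0=0$. Given $N_k$, choose $N_{k+1}\ge N_k$ so that every $\psi_w^{-1}$, with $w$ of length $k$, sends $\equiv_{N_{k+1}}$-equivalent points to $\equiv_{n_k}$-equivalent points. If $x\equiv_{N_{k+1}}y$, then $x$ and $y$ lie in a common $Z_w$ with $w$ of length $k$, and their preimages under $\psi_w$ lie in a common $B\in A_k$. So $x,y\in Z_{wB}$, as required.

Finally, let $w$ have length $k$, and let $z\in Z$. Since $\psi_w$ is injective,
$$\psi_w(z)\in Z_{wB_k\dots B_l}\iff z\in(\psi^k_{B_k}\circ\dots\circ\psi^l_{B_l})[Z].$$
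The right-hand side does not involve $w$. So $c(\psi_w(z))$ consists of $w$ followed by a tail that depends only on $k$ and $z$. Every point of $Z$ has the form $\psi_w(z)$ with $w$ of length $k$. Replacing the first $k$ entries of its address by another word $w'$ gives $c(\psi_{w'}(z))$, which belongs to $T$. ∎

### Proof of Theorem C

Identify $Z$ with the set $T$ from Lemma 4.2. For $p,q\in\prod_kA_k$, let $\Delta(p,q)$ be the least $k$ with $p_k\ne q_k$, and let $\Delta(p,p)=\infty$. Then $\delta(p,q)=2^{-\Delta(p,q)}$ is an $R$-valued ultrametric, and it induces the uniformity of $T$.

(1) We move the spheres around $p$ onto those around $q$, as Reznichenko [11] does for subspaces of the Cantor set. Give each $A_k$ the structure of an abelian group. For $p,q,z\in T$, define
$$\tau_{p,q}(z)_i=\begin{cases}z_i-p_i+q_i&\text{if }i\le\Delta(z,p),\\ z_i&\text{if }i>\Delta(z,p).\end{cases}$$
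Then $\tau_{p,q}(p)=q$. For $z\neq p$, the sequence $\tau_{p,q}(z)$ differs from $z$ in finitely many coordinates. So $\tau_{p,q}$ maps $T$ into $T$.

Clearly $\tau_{p,p}=\mathrm{id}$. We also have $\Delta(\tau_{p,q}(z),q)=\Delta(z,p)$, which gives $\tau_{q,r}\circ\tau_{p,q}=\tau_{p,r}$. In particular, $\tau_{p,q}$ is a bijection with inverse $\tau_{q,p}$.

The first $m$ coordinates of $\tau_{p,q}(z)$ depend only on the first $m$ coordinates of $p$, $q$ and $z$. This proves joint continuity. It also shows that $\tau_{p,q}$ and its inverse are $1$-Lipschitz, so $\tau_{p,q}$ is an isometry.

(2) That transitivity implies ultrahomogeneity for ultrametric spaces is due to Delhommé, Laflamme, Pouzet and Sauer [1]. We include the short argument.

By (1) and induction on the size of the domain, it suffices to prove the following. If $F\subseteq T$ is finite and non-empty, and $p,q\in T\setminus F$ satisfy $\delta(p,w)=\delta(q,w)$ for all $w\in F$, then some surjective isometry fixes $F$ pointwise and sends $p$ to $q$.

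Put $\rho=\delta(p,F)=\delta(q,F)>0$. Then $\delta(p,q)\le\rho$, and the open balls $O_p,O_q$ of radius $\rho$ around $p,q$ miss $F$. Define $g$ to be $\tau_{p,q}$ on $O_p$, to be $\tau_{q,p}$ on $O_q$ if $O_q\ne O_p$, and to be the identity elsewhere.

The map $g$ permutes the open $\rho$-balls and is isometric on each of them. The distance between points in two distinct open $\rho$-balls depends only on the balls. Since $\delta(p,q)\le\rho$, the balls $O_p$ and $O_q$ are at the same distance from any other open $\rho$-ball. Hence $g$ is the required isometry.

(3) Suppose that $X$ is not totally bounded, and take all $A_k$ infinite. Given $p\in T$ and $k\in\omega$, vary the $k$-th coordinate of $p$ over $A_k$. This gives infinitely many points of $T$ at mutual distance $2^{-k}$, all in the closed ball of radius $2^{-k}$ around $p$. Thus $T$ is $(R,\omega)$-haloed, and it is injective by (F3).

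Since $T$ is non-empty and closed under finite changes, it is dense in the complete space $(\prod_kA_k,\delta)$. That space is $R$-valued, and is haloed for the same reason as $T$, so it is injective by (F3). If $X$ is separable, then so are $T$ and its completion. The completion is then the $R$-Urysohn universal ultrametric space. ∎
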